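\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{kt}{The Kostochka--Thomason Bound}
\newtheorem*{lll}{The Local Lemma}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\chicon}{\chi_{\nleftrightarrow}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Hard}{Hard}
\DeclareMathOperator{\Soft}{Soft}
\DeclareMathOperator{\vbl}{vbl}
\DeclareMathOperator{\im}{im}

\title{A Hadwiger theorem for single-conflict colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every edge of a graph forbids at most $\mu$ pairs of colours on its two ends. If the graph has no $K_t$ minor, how many colours guarantee a colouring that avoids all forbidden pairs? We show that the answer is exactly $(t-2)\mu+1$, for every $t\ge3$, once $\mu$ exceeds an absolute constant. For every $\mu$ it is within an absolute additive constant of this value. In particular, simple graphs with no $K_t$ minor have single-conflict chromatic number, adaptable choosability and separation choosability at most $t+O(1)$. Each of these parameters can equal $t-1$.
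\end{abstract}

\section{Introduction}\label{sec:intro}

Conflict colouring originates in work of Dvo\v{r}\'ak and Postle~\cite{DP} and of Fraigniaud, Heinrich and Kosowski~\cite{FHK}. We use the formulation of Dvo\v{r}\'ak, Esperet, Kang and Ozeki~\cite{DEKO}. A {\em local $k$-partition} of a loopless multigraph $G$ specifies a colour $\kappa_v(e)\in[k]$ for each edge $e$ and each end $v$ of $e$. Under a colouring $\varphi:V(G)\to[k]$, the edge $e=uv$ is {\em in conflict} if $\varphi(u)=\kappa_u(e)$ and $\varphi(v)=\kappa_v(e)$. The {\em single-conflict chromatic number} $\chicon(G)$ is the least $k$ such that every local $k$-partition admits a colouring with no edge in conflict. Thus edge multiplicity $\mu$ allows $\mu$ arbitrary forbidden pairs between two adjacent vertices. For simple graphs, $\chicon$ is an upper bound for both the adaptable choosability $\ch_a$~\cite{KZ} and the separation choosability $\ch_{\sep}$~\cite{KTV}; see~\cite{DEKO}.

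The main result of~\cite{DEKO} is an analogue of Heawood's formula for graphs on surfaces. Here we turn to the analogue of Hadwiger's conjecture~\cite{Had}, in which all that is known about the graph is that it excludes a complete minor.

An example from~\cite{DEKO} shows what one might hope for. Let $a=t-2$ and $k=a\mu$, and split $[k]$ into $a$ blocks of size $\mu$. Take vertices $u_1,\dots,u_a$, and a vertex $v_{\bf i}$ for each ${\bf i}\in[k]^a$. Join $u_j$ to $v_{\bf i}$ by $\mu$ edges, which forbid colour $i_j$ at $u_j$ together with each colour of the $j$th block at $v_{\bf i}$. However the $u_j$ are coloured, some $v_{\bf i}$ has no colour left. The underlying graph has treewidth at most $t-2$, so it has no $K_t$ minor. Hence $(t-2)\mu+1$ colours may be needed. We prove that this example is essentially the worst.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $t\ge3$ and $\mu\ge1$, every $K_t$-minor-free multigraph $G$ of maximum multiplicity at most $\mu$ satisfies
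\[
\chicon(G)\le (t-3)\mu+\max\{\mu+1,\,C\}.
\]
\end{theorem}

\noindent
Since $C$ does not depend on $t$, we obtain an exact answer for all but finitely many multiplicities.

\begin{corollary}
For all $t\ge 3$ and $\mu\ge C$, the largest single-conflict chromatic number of a $K_t$-minor-free multigraph of maximum multiplicity $\mu$ is $(t-2)\mu+1$.
\end{corollary}

\noindent
At the other extreme, $\mu=1$, we obtain Hadwiger's bound up to an additive constant.

\begin{corollary}\label{cor:simple}
If $G$ is a simple $K_t$-minor-free graph, then $\ch_{\sep}(G)\le\ch_a(G)\le\chicon(G)\le t+C$.
\end{corollary}

\noindent
All three parameters equal $t-1$ on $K_{t-2,q}$ for large $q$; see~\cite{CE}.

The contrast with proper colouring is notable. Hadwiger's conjecture was recently disproved~\cite{OA1}. Its list version fails~\cite{BJW}, and lists of size $(2-o(1))t$ may be needed~\cite{Ste}. Lists of size $O(t)$ suffice~\cite{OA2,GX}, and this gives $O(t)$ for $\ch_a$ and $\ch_{\sep}$. For $\chicon$, the standard tool is the observation that an orientation of the underlying graph with outdegrees at most $d$ gives $\chicon\le d\mu+1$~\cite{KTV,DEKO}. This yields $O(\mu t\sqrt{\log t})$, and it can do no better, because $K_t$-minor-free graphs can have average degree of order $t\sqrt{\log t}$. Theorem~\ref{thm:main} says that these dense graphs affect not even the lower-order terms, apart from a constant.

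The strongest bound for simple graphs that we can extract from the literature is the following. Edwards, Kang, Kim, Oum and Seymour~\cite{EKKOS} showed that a $K_t$-minor-free graph has a vertex of degree at most $t-2$ or an edge whose ends both have degree polynomial in $t$. Iterating this, and applying a theorem of Bradshaw and Masa\v{r}\'ik~\cite{BM} to the edges of the second kind, gives $t+O(\sqrt t\log^{3/4}t)$. The error term arises because every vertex reserves enough colours for the densest possible graph. To remove it, one must show that a vertex which has only $x$ colours to spare lies in a part of the graph whose complexity depends on $x$ alone, and not on $t$. This must be done for all $x$ at once.

We have not been able to determine the exact answer for small $\mu$.

\begin{conjecture}\label{conj}
Every $K_t$-minor-free multigraph of maximum multiplicity $\mu\ge1$ has single-conflict chromatic number at most $(t-2)\mu+1$.
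\end{conjecture}

\noindent
For $t\le9$ this follows from the orientation bound, since a simple $K_t$-minor-free graph on $n$ vertices then has at most $(t-2)n$ edges~\cite{Mad,Jor,ST}. Theorem~\ref{thm:main} settles it for all $t$ when $\mu\ge C$. Our value of $C$ is very large.

In the proof, each vertex $v$ receives a weight and is made responsible for its edges to heavier neighbours. Edges to much heavier neighbours are {\em hard}: $v$ gives up the corresponding colours. The others are {\em soft}, and are dealt with at random. The meaning of ``much heavier'' depends on how many colours $v$ has left. In Section~\ref{sec:density} we prove density bounds for $K_t$-minor-free graphs at every scale. These imply that, for any choice of weights, the scheme works for most of the vertices by weight. In Section~\ref{sec:proof}, Brouwer's theorem then provides weights for which it works everywhere.

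Several ingredients are borrowed. Contracting vertices so as to add edges among their neighbours is the method of~\cite{EKKOS,OOW}. Random sets of candidate colours were used in~\cite{ABCHJ,BM}. Induction with a precoloured clique and growing balls of a random radius are standard devices. Vertex weights and levels also appear in a recent preprint on defective list colouring of $K_t$-minor-free graphs~\cite{Def}.

\subsection{Preliminaries}

Logarithms are to base $2$, and constants implicit in $O(\cdot)$ are absolute. Besides Hall's theorem and Brouwer's fixed point theorem, we use two results. The first is from~\cite{Kos,Tho}.

\begin{kt}
There is a constant $c_0$ such that, for $r\ge2$, every simple $K_r$-minor-free graph on $n$ vertices has at most $c_0r\sqrt{\log r}\cdot n$ edges.
\end{kt}

\begin{lll}
Consider finitely many events, each event $B$ being determined by a nonempty subset $\vbl(B)$ of a family of independent random variables. Suppose that, for every variable $\xi$,
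\[
\sum_{B:\ \xi\in\vbl(B)}2^{|\vbl(B)|}\,\Pr(B)\le\tfrac12 .
\]
Then with positive probability none of the events occurs.
\end{lll}

\noindent
This is the General Local Lemma (see~\cite{MR}) with $x_B=2^{|\vbl(B)|}\Pr(B)$. Indeed, the product of $1-x_B$ over the events involving any one variable is at least $1/2$.

\section{Definitions}\label{sec:definitions}

In this section and the next, graphs are simple. We write $e(X)$ for the number of edges with both ends in $X$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. Fix $t\ge3$ and an integer $M$ with $2^M\ge t$, and set
\[
h_l=\max\{t-2^l,0\}.
\]

\subsection{Rooted graphs}

A {\em rooted graph} is a pair $(G,Z)$, where $G=(V,E)$ is $K_t$-minor-free and $Z$ is a possibly empty clique with $|Z|\le t-2$. The vertices of $Z$ will be precoloured. To contract a connected set $X\subseteq V\setminus Z$ {\em into} a vertex $z\in N(X)$ is to contract $X\cup\{z\}$ to one vertex, which keeps the name $z$. The result is again a rooted graph.

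For $X\subseteq V\setminus Z$, let $G\langle X\rangle$ be obtained from $G[X\cup N(X)]$ by making $N(X)$ a clique. We call $(G,Z)$ {\em irreducible} if
\begin{itemize}
\item[(R1)] no vertex outside $Z$ has $t-2$ neighbours in $Z$, and
\item[(R2)] $G\langle X\rangle$ has a $K_t$ minor whenever $\emptyset\ne X\subsetneq V\setminus Z$ and $|N(X)|\le t-2$.
\end{itemize}

\subsection{Layerings}

For $1\le m\le M$, an {\em $m$-layering} of $(G,Z)$ is a sequence $L=(L_m,\dots,L_M)$ of disjoint, possibly empty, subsets of $V\setminus Z$. We write
\[
A_i=Z\cup L_{i+1}\cup\dots\cup L_M\quad(m\le i\le M),\qquad A=A_m\cup L_m .
\]
For $m\le l\le M$, a vertex is {\em $l$-rich} if it has at least $h_i$ neighbours in $A_i$ for every $i$ with $l\le i\le M$. Note that an $l$-rich vertex is $l'$-rich for $l'>l$, and that richness does not depend on the bottom layer $L_m$.

The layering is {\em rich} if, for each $l$, all vertices of $L_l$ are $l$-rich. Its {\em excess} is then
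\[
\ex(L)=e(A)-e(Z)-\sum_{l=m}^M h_l|L_l| .
\]
Each vertex of $L_l$ sends at least $h_l$ edges to $A_l$, so
\begin{equation}\label{eq:lower}
\ex(L)\ge e(L_m)\ge0 .
\end{equation}
Contracting sets disjoint from $A$ into vertices of $A$ keeps the layering rich, and raises its excess by the number of edges created inside $A$. So an upper bound on the excess also limits how many edges can be created in this way.

\section{Density}\label{sec:density}

The Kostochka--Thomason Bound allows $O(t\sqrt{\log t})$ edges per vertex. We show that the $m$-rich vertices behave almost as if $t$ were $2^m$, up to an error that is controlled by the sizes of the layers. We begin with vertices attached to a single clique.

\begin{lemma}\label{lem:clique}
There is a constant $c_1$ with the following property. Let $m\ge1$, let $Y$ be a clique in a $K_t$-minor-free graph, and let $B$ be a set of vertices outside $Y$, each with at least $t-2^m$ neighbours in $Y$. Then $e(B)\le c_1m^22^m|B|$.
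\end{lemma}

\begin{proof}
Let $x=2^m$ and $r=10x(m+1)$. By the Kostochka--Thomason Bound, it suffices to show that $B$ induces no $K_r$ minor. Suppose it does. Say that a set {\em misses} $y\in Y$ if it contains no neighbour of $y$. As $|Y|<t$, each of the $r$ branch sets misses fewer than $x$ vertices of $Y$. Let $Y'$ consist of the vertices of $Y$ missed by at most $r/4$ branch sets. Then $|Y'|\ge|Y|-4x\ge t-5x$.

We form $5x$ disjoint groups, each of at most $m+1$ branch sets, whose unions miss no vertex of $Y'$. At least $r/2$ branch sets remain unused throughout, so each vertex of $Y'$ is missed by at most half of the unused sets. Start a group with any unused set. By averaging, we can always add an unused set that at least halves the number of missed vertices of $Y'$. After $m$ such steps none is missed. The groups and $Y'$ together give a $K_t$ minor, a contradiction.
\end{proof}

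Fix an integer $c\ge\max\{c_0+1,\,2c_1+2,\,18\}$, and define
\[
K_l=c\,l^22^l,\qquad F_l=K_l^{5l},\qquad \|L\|=\sum_{l=m}^MF_l|L_l| .
\]
The point of the next lemma is that the coefficient of $|L_l|$ does not depend on $t$.

\begin{lemma}\label{lem:excess}
Every rich $m$-layering $L$ of a rooted graph satisfies
\[
\ex(L)\le\sum_{l=m}^MK_l^{1+5(l-m)}|L_l|\le\|L\| .
\]
\end{lemma}

\begin{proof}
The second inequality is clear. We prove the first by downward induction on $m$. If $m=M$, then $\ex(L)\le e(L_M)+|Z||L_M|\le K_M|L_M|$ by the Kostochka--Thomason Bound. So let $m<M$, and write
\[
R=L_m,\qquad x=2^m,\qquad K=K_{m+1},\qquad P=\sum_{l>m}K_l^{1+5(l-m-1)}|L_l| .
\]
Let $e_0=e(Z)+\sum_{l>m}h_l|L_l|$. For any $X\subseteq R$, the sequence $(L_{m+1}\cup X,L_{m+2},\dots,L_M)$ is a rich $(m+1)$-layering. Induction and~\eqref{eq:lower} give
\begin{equation}\label{eq:ih}
e(X)\le K|X|+P,\qquad e(A_m\cup X)\le e_0+(t+K)|X|+P .
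\end{equation}
Induction also applies to minors of $G$, so
\begin{itemize}
\item[$(*)$] contractions into $A_m\cup X$ of sets disjoint from it can create at most $K|X|+P$ edges inside $A_m\cup X$.
\end{itemize}

\smallskip\noindent
{\em Vertices of large degree.} Let $H$ be the set of vertices of degree more than $4K^3$ in $G[R]$. By~\eqref{eq:ih}, $|H|\le(K|R|+P)/(2K^3)$. Let $H'$ be the set of vertices of $R\setminus H$ with at least $t$ neighbours in $A_m\cup H$. These neighbours cannot form a clique in any minor of $G$. So we may contract the vertices of $H'$ one by one into $A_m\cup H$, creating a new edge there each time. By $(*)$, $|H'|\le K|H|+P$. Hence
\[
K(|H|+|H'|)\le2K^2|H|+KP\le|R|+2KP .
\]
Every edge inside $A$ lies inside $A_m\cup H\cup H'$, or lies inside $R\setminus H$, or joins $R\setminus(H\cup H')$ to $A_m\cup H$. Applying~\eqref{eq:ih} to $X=H\cup H'$, we obtain
\[
e(A)\le e_0+t|R|+K(|H|+|H'|)+P+e(R\setminus H).
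\]
Since $t-h_m\le x$, it follows that
\begin{equation}\label{eq:high}
\ex(L)\le(x+1)|R|+(2K+1)P+e(R\setminus H).
\end{equation}

\smallskip\noindent
{\em Vertices of small degree.} Starting again from $G$, repeat the following step for as long as possible. Find a path in what remains of $R\setminus H$, of length between $0$ and $8x$, whose ends have respective neighbours $z,z'\in A_m$ that are distinct and currently non-adjacent. Contract the path into $z$, which creates the edge $zz'$. By $(*)$ there are at most $P$ steps. Let $G'$ be the final minor, and let $R'$ be what remains of $R\setminus H$. Then
\[
e(R\setminus H)\le e(R')+4K^3(8x+1)P\le e(R')+K^4P .
\]

For $v\in R'$ and $0\le r\le4x$, let $Y_r(v)$ be the set of vertices of $A_m$ having a neighbour at distance at most $r$ from $v$ in $G[R']$. As the process has stopped, $Y_r(v)$ is a clique of $G'$. These sets increase with $r$, and their sizes lie between $t-x$ and $t-1$. So $Y_r(v)\ne Y_{r+1}(v)$ for fewer than $x$ values of $r\in\{0,\dots,4x-1\}$.

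If $uv$ is an edge of $G[R']$, then $Y_r(u)\subseteq Y_{r+1}(v)$ and $Y_r(v)\subseteq Y_{r+1}(u)$. Therefore $Y_r(u)=Y_r(v)$ for at least $2x$ of these $4x$ values of $r$. Choose $r$ so that this equality holds for at least half of the edges of $G[R']$. Partition $R'$ according to the value of $Y_r(v)$, and apply Lemma~\ref{lem:clique} in $G'$ to each class and its clique. This gives $e(R')\le2c_1m^22^m|R|$.

Substituting into~\eqref{eq:high}, we get
\[
\ex(L)\le(x+1+2c_1m^22^m)|R|+(K^4+2K+1)P\le K_m|R|+K^5P .
\]
As $K\le K_l$ for all $l>m$, this completes the induction.
\end{proof}

The layerings that we meet later need not be rich. We can make them so by sacrificing a few rich vertices.

\begin{lemma}\label{lem:use}
Let $L$ be any $m$-layering of a rooted graph $(G,Z)$, and let $U\subseteq V\setminus A$ be a set of $m$-rich vertices.
\begin{itemize}
\item[\rm(a)] There is $Q\subseteq U$ with $|Q|\le2\|L\|$ whose vertices can be contracted into vertices of $A$ so that $N_G(u)\cap A$ becomes a clique for every $u\in U\setminus Q$.
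\item[\rm(b)] For every $W\subseteq V\setminus A$ and all integers $D'\ge D\ge1$,
\[
\sum_{u\in U}\min\Big\{1,\frac{|N(u)\cap W|}{D'}\Big\}\le36\Big(\|L\|+\frac{D|W|}{D'}+\frac{K_m|U|}{D}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Both parts use the following {\em activation} procedure. Initially $Q=\emptyset$ and only the vertices of $Z$ are active. While some $u\in U\setminus Q$ has an inactive vertex in $N_G(u)\cap A$, choose such a vertex $z\in L_l$ with $l$ maximum. Contract $u$ into $z$, add $u$ to $Q$, and declare $z$ active.

At that moment all of $N_G(u)\cap A_l$ is active. Since $u$ is $l$-rich, $z$ acquires at least $h_i$ active neighbours in $A_i$ for every $i\ge l$. So, at the end, the active vertices outside $Z$ form a rich $m$-layering $L'$ of a minor of $G$. Moreover $|Q|\le\|L\|$, and for each $u\in U\setminus Q$ all of $N_G(u)\cap A$ is active.

For (a), we continue as follows. While some $u\in U\setminus Q$ has two currently non-adjacent vertices in $N_G(u)\cap A$, contract $u$ into one of them and add $u$ to $Q$. Each step increases $\ex(L')$, so by Lemma~\ref{lem:excess} there are at most $\|L\|$ steps.

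For (b), choose $\min\{D',|N(u)\cap W|\}$ arcs from each $u\in U$ to neighbours in $W$. Let $a$ be the total number of arcs, so that the sum to be bounded is $a/D'$. A random bipartition of $V$ gives disjoint sets $U'\subseteq U$ and $W'\subseteq W$ with at least $a/4$ arcs from $U'$ to $W'$. Keep only these arcs, and run the activation procedure with $U'$ in place of $U$. Discard the at most $D'\|L\|$ arcs leaving $Q$. Then discard the at most $D|W|$ arcs entering vertices that receive at most $D$ arcs.

Each vertex of $W'$ that still receives arcs receives more than $D$, and each vertex of $U'\setminus Q$ sends at most $D'$. By Hall's theorem, the former vertices can be divided into $\lceil D'/D\rceil\le2D'/D$ sets, each of which can be matched into $U'\setminus Q$ along arcs. Consider one such set, and contract its vertices into their partners. A vertex receiving $d$ arcs makes its partner adjacent to $d-1\ge d/2$ other vertices of $U'\setminus Q$, and each edge arises at most twice in this way.

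Adding $U'\setminus Q$ to the bottom layer of $L'$ gives a rich layering of the resulting minor. By~\eqref{eq:lower} and Lemma~\ref{lem:excess}, $U'\setminus Q$ spans at most $K_m|U|+\|L\|$ edges there. So the set receives at most $4(K_m|U|+\|L\|)$ arcs. Altogether,
\[
\frac a4\le D'\|L\|+D|W|+\frac{8D'}{D}\big(K_m|U|+\|L\|\big),
\]
which implies (b).
\end{proof}

By part (a), few rich vertices have $t-1$ neighbours in $A$. In an irreducible rooted graph we can replace $t-1$ by $t-2$. This gain is what makes Theorem~\ref{thm:main} exact for large $\mu$.

\begin{lemma}\label{lem:sat}
Let $L$ be an $m$-layering of an irreducible rooted graph $(G,Z)$. Let $U\subseteq V\setminus A$ be a set of $m$-rich vertices, each with at least $t-2$ neighbours in $A$. Then $|U|\le16F_m\|L\|$.
\end{lemma}

\begin{proof}
Partition the components of $G-A$ that meet $U$ into connected sets $X_u$, $u\in U$, with $u\in X_u$. Contract each $X_u$ to the vertex $u$, and delete the other components of $G-A$. Call the result $G'$. Its vertex set is $A\cup U$.

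Let $U_0$ be the set of vertices of $U$ of degree exactly $t-2$ in $G'$. If $u\in U_0$, then $X_u$ is a component of $G-A$ and $|N_G(X_u)|=t-2$. Also $X_u\ne V\setminus Z$, as otherwise $A=Z$ and $u$ violates (R1). By (R2), $G\langle X_u\rangle$ is not a minor of $G$. So $N_G(X_u)$ cannot be made a clique by contracting other sets $X_{u'}$ into $A$. Lemma~\ref{lem:use}(a), applied to $U_0$ in $G'$, gives $|U_0|\le2\|L\|$.

Take a maximal matching in $G'[U]$, and suppose that it has more than $2\|L\|$ edges. Contract these edges and apply Lemma~\ref{lem:use}(a) to the new vertices. We find a matching edge $uv$ such that the set $Y$ of neighbours of $\{u,v\}$ in $A$ can be made a clique without using $u$ or $v$. Either $|Y|\ge t-1$, or $|Y|=t-2$ and both $u$ and $v$ are adjacent to all of $Y$. In both cases there is a $K_t$ minor. So the set $X$ of matched vertices has size at most $4\|L\|$.

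Add $X$ to the bottom layer, obtaining a layering $L^*$ of $G'$ with $\|L^*\|\le5F_m\|L\|$. Every vertex of $U\setminus(U_0\cup X)$ has at least $t-1$ neighbours in $G'$, all of them in $A\cup X$. These cannot be made a clique by contracting other vertices. By Lemma~\ref{lem:use}(a), there are at most $2\|L^*\|$ such vertices. Adding up the three bounds proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $m_0$ be a sufficiently large absolute constant. Given a rooted graph $(G,Z)$ and $v\notin Z$, a {\em plan} for $v$ is a triple $(m(v),\Hard(v),\Soft(v))$. Here $m(v)\ge m_0$ is an integer, called the {\em scale}, and $\Hard(v)\subseteq N(v)$ and $\Soft(v)\subseteq N(v)\setminus Z$ are disjoint sets. We deduce the theorem from the following structural statement.

\begin{lemma}\label{lem:plans}
Let $(G,Z)$ be irreducible. Each $v\in V\setminus Z$ can be given a random plan, with finitely many possible values, so that the following hold.
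\begin{itemize}
\item[\rm(P1)] Every edge not inside $Z$ can be written as $vu$, where $v\notin Z$ and $u\in\Hard(v)\cup\Soft(v)$ in every possible plan for $v$.
\item[\rm(P2)] In every possible plan for $v$, we have $|\Hard(v)|\le t-3$. If $m(v)>m_0$, then also $|\Hard(v)|\le t-2^{m(v)-1}$.
\item[\rm(P3)] In every possible plan for $v$, of scale $n$ say,
\[
|\Soft(v)|\le2^{4n/3}\quad\text{and}\quad\sum_{u\in\Soft(v)}\Pr(m(u)\le n/2)\le2^{n-8}.
\]
\item[\rm(P4)] For every $v\notin Z$, we have $\sum_w\Ex\big[2^{-m(w)^3}{\bf 1}(v\in\Soft(w))\big]\le1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=2^{4m_0^3}$ and $k=(t-3)\mu+\max\{\mu+1,C\}$. We prove a stronger statement. Let $G$ have multiplicity at most $\mu$, and suppose its underlying simple graph forms a rooted graph with $Z$. Then, for any local $k$-partition, every colouring of $Z$ extends to $G$ so that only edges inside $Z$ may be in conflict. Take a counterexample with $|V\setminus Z|$ minimum.

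We claim that $(G,Z)$ is irreducible. If $v$ violates (R1), then we can colour $v$, since $k>(t-2)\mu$. Now $Z\cup\{v\}$ is a clique of size $t-1$. For each component $X$ of $G-Z-v$, the set $N(X)$ is a proper subset of this clique, because $G$ has no $K_t$ minor. So the colouring extends to $X$ by minimality. If $X$ violates (R2), then by minimality the colouring extends to $G-X$. It then extends to $X$ by minimality applied to $(G\langle X\rangle,N(X))$. This proves the claim.

Take the random plans given by Lemma~\ref{lem:plans}, independently for different vertices. Given its plan, of scale $m$, let $\Lambda(v)$ be obtained from $[k]$ by deleting $\kappa_v(e)$ for every edge $e$ from $v$ to $\Hard(v)$. By (P2),
\[
|\Lambda(v)|\ge\max\{\mu,C\},\qquad\text{and}\qquad|\Lambda(v)|\ge2^{m-2}\mu\quad\text{if }m>m_0 .
\]
Let $b(v)=1$ if $m=m_0$, and $b(v)=m^3$ otherwise. The vertex $v$ draws $b(v)$ {\em candidates} independently and uniformly from $\Lambda(v)$. We regard the plan and candidates of $v$ as a single random variable.

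A vertex $u\in\Soft(v)$ {\em blocks} a candidate $\alpha$ of $v$ if some edge $e=vu$ has $\kappa_v(e)=\alpha$ and $\kappa_u(e)$ is a candidate of $u$. If every vertex outside $Z$ has an unblocked candidate, then by (P1) these candidates give the required extension. We show that this happens with positive probability.

Any fixed colour is a candidate of $u$ with probability at most $\pi_u=\Ex[b(u)/|\Lambda(u)|]$. In a plan of scale $m$, the ratio $b(u)/|\Lambda(u)|$ is at most $1/\mu$ and at most $m^32^{2-m}$. Thus $\pi_u\le1/\mu$, and for every $n\ge m_0$,
\[
\pi_u\le\Pr(m(u)\le n/2)+n^32^{2-n/2}.
\]
By (P3), every possible plan for $v$ of scale $n$ therefore satisfies
\begin{equation}\label{eq:pi}
\sum_{u\in\Soft(v)}\pi_u\le2^{n-8}+4n^32^{5n/6}\le2^{n-7}.
\end{equation}

Fix a vertex $v$ and a possible plan $\sigma$ for $v$, of scale $n$. Write $b$ and $\Lambda$ for the corresponding values of $b(v)$ and $\Lambda(v)$. For each map $f:[b]\to\Soft(v)$, let $B(v,\sigma,f)$ be the event that $v$ has plan $\sigma$ and that $f(i)$ blocks its $i$th candidate for every $i$. This event is determined by the variables of $\{v\}\cup\im f$. It suffices to avoid all these events.

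Condition on $\sigma$. If $i$ is the first index with $f(i)=u$, then $u$ blocks the $i$th candidate with probability at most $\mu\pi_u/|\Lambda|$. For each later index $j$ with $f(j)=u$, we require only that the $j$th candidate equals $\kappa_v(e)$ for some edge $e=vu$. This has probability at most $\mu/|\Lambda|$. These $b$ requirements are independent. Summing over $f(1),\dots,f(b)$, each of which is either a new value or one of at most $b-1$ earlier ones, we obtain
\begin{equation}\label{eq:witness}
\sum_f2^{|\im f|}\,\Pr(B(v,\sigma,f)\mid\sigma)\le\Bigg(\frac{\mu}{|\Lambda|}\Big(b-1+2\sum_{u\in\Soft(v)}\pi_u\Big)\Bigg)^{b}\le8^{-n^3}.
\end{equation}
To see the last inequality for $n>m_0$, note that $b=n^3$ and that, by~\eqref{eq:pi}, the base is at most $2^{2-n}(n^3+2^{n-6})\le1/8$. For $n=m_0$ we have $b=1$, and the base is at most $2\cdot2^{4m_0/3}/C$, since $\pi_u\le1/\mu$ and $|\Lambda|\ge C$.

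Now consider the sum in the Local Lemma for the variable of $v$. By~\eqref{eq:witness}, the events $B(v,\sigma,f)$ contribute at most $2\cdot8^{-m_0^3}$. By~\eqref{eq:witness} and (P4), the events $B(w,\sigma,f)$ with $v\in\im f$ contribute at most
\[
2\sum_w\Ex\big[8^{-m(w)^3}{\bf 1}(v\in\Soft(w))\big]\le2\cdot4^{-m_0^3}.
\]
The total is less than $1/2$. So the Local Lemma applies and the colouring extends, a contradiction.
\end{proof}

To prove Lemma~\ref{lem:plans}, we first convert the results of Section~\ref{sec:density} into statements about weights. Let $(G,Z)$ be irreducible with $V\ne Z$. Take $M=\max\{m_0,\lceil\log t\rceil\}$, and set $T_l=F_{l+1}^3$. Then $T_l\ge16T_{l-1}$ and $\log T_l=O(l^2)$.

A {\em weighting} $y$ assigns a positive real $y_v$ to each $v\notin Z$, and $y_z=\infty$ to each $z\in Z$. Let $\omega=\sum_{v\notin Z}y_v$. For $m_0\le m\le M$, let $S_m$ be the set of vertices $v\notin Z$ such that, for every $l$ with $m\le l\le M$, at least $h_l$ neighbours of $v$ have weight at least $T_ly_v$. Note that $S_m\subseteq S_{m+1}$ for $m<M$. For $v\notin Z$ and an integer $s\ge1$, define
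\[
d_{m,s}(v)=\sum\big\{\min\{1,y_w/y_v\}\ :\ w\in N(v),\ \ 2^{-s}y_v\le y_w\le2T_{m-1}y_v\big\},
\]
where the sum has one term for each such $w$.

\begin{lemma}\label{lem:weights}
The following hold for every weighting.
\begin{itemize}
\item[\rm(a)] The vertices $v\in S_{m_0}$ with at least $t-2$ neighbours of weight at least $T_{m_0-1}y_v$ have total weight $O(\omega/F_{m_0})$.
\item[\rm(b)] If $m_0\le m\le M$ and $\Delta$ is an integer with $K_m\le\Delta\le F_m$, then
\[
\sum_{v\in S_m}y_v\min\{1,d_{m,s}(v)/\Delta\}=O\big(s\sqrt{K_m/\Delta}\,\big)\,\omega .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (a), let $m=m_0$. Let $\theta$ range over the integer powers of $2$. Define an $m$-layering $L^\theta$ by letting $L^\theta_l$ consist of the vertices outside $Z$ with weight in $[T_{l-1}\theta,T_l\theta)$, omitting the upper limit when $l=M$. The set $U^\theta=\{v\in S_m:\theta\le y_v<2\theta\}$ is disjoint from the layers and consists of $m$-rich vertices. Summing a geometric series for each vertex gives $\sum_\theta\theta|L_l^\theta|\le2\omega/T_{l-1}$. Hence
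\begin{equation}\label{eq:layers}
\sum_\theta\theta\|L^\theta\|\le2\omega\sum_{l\ge m}F_l^{-2}\le4\omega/F_m^2 .
\end{equation}

By Lemma~\ref{lem:sat}, at most $16F_{m_0}\|L^\theta\|$ vertices of $U^\theta$ are as described in (a). Each has weight less than $2\theta$, so (a) follows from~\eqref{eq:layers}.

For (b), replace the bottom layer of $L^\theta$ by the empty set. This affects neither richness nor~\eqref{eq:layers}. Let $W_0^\theta$ be the set of vertices with weight in $[\theta,4T_{m-1}\theta)$. For $1\le r\le s$, let $W_r^\theta$ be the set of those with weight in $[2^{-r}\theta,2^{1-r}\theta)$. These sets are disjoint from $Z$ and from the layers. For $v\in U^\theta$,
\[
\min\Big\{1,\frac{d_{m,s}(v)}{\Delta}\Big\}\le2\sum_{r=0}^s\min\Big\{1,\frac{|N(v)\cap W_r^\theta|}{2^r\Delta}\Big\}.
\]
Apply Lemma~\ref{lem:use}(b) with $D'=2^r\Delta$ and $D=\lceil\sqrt{K_m\Delta}\,\rceil\le\Delta$. Multiply by $2\theta$, and sum over $r$ and $\theta$. We have $\sum_\theta\theta|U^\theta|\le\omega$ and $\sum_\theta\theta|W_r^\theta|\le2^{r+1}\omega$. Together with~\eqref{eq:layers}, this bounds the sum in (b) by
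\[
O(s)\big(F_m^{-2}+D/\Delta+K_m/D\big)\,\omega=O\big(s\sqrt{K_m/\Delta}\,\big)\,\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plans}]
Let $y$ be a weighting. For $v\notin Z$, choose $\tau=\tau_v$ uniformly from $[1,2]$. This perturbation serves to make the construction continuous in $y$. Let
\[
N_l=\{u\in N(v):y_u\ge\tau T_ly_v\}.
\]
Let $m(v)$ be the least $m\in\{m_0,\dots,M\}$ such that $|N_l|\ge h_l$ whenever $m\le l\le M$. It exists because $h_M=0$. Put
\[
\Hard(v)=N_{m(v)-1},\qquad\Soft(v)=\{u\in N(v)\setminus\Hard(v):y_u\ge y_v/\tau\}.
\]
Then $v\in S_{m(v)}$, and
\begin{equation}\label{eq:soft}
y_v/2\le y_u<2T_{m(v)-1}\,y_v\qquad\text{for all }u\in\Soft(v).
\end{equation}
Every neighbour at least as heavy as $v$ lies in $\Hard(v)\cup\Soft(v)$, so (P1) holds. If $m(v)>m_0$, then the minimality of $m(v)$ gives $|\Hard(v)|<h_{m(v)-1}$, so (P2) holds for such plans.

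For $n\le M$, let
\[
I_n(v)=\sum_w\Pr\big(m(w)=n,\ v\in\Soft(w)\big)\,\frac{y_w}{y_v}.
\]
We define four types of bad outcome for $\tau_v$.
\begin{itemize}
\item[I] $m(v)=m_0$ and $|\Hard(v)|\ge t-2$.
\item[II] $|\Soft(v)|>2^{4m(v)/3}$.
\item[III] $I_n(v)>\tau_v2^n$ for some $n$ with $2m(v)\le n\le M$.
\item[IV] $\sum_{u\in\Soft(v)}q_{m(v)}(u)>\tau_v2^{m(v)-10}$.
\end{itemize}
Here $q_n(u)$ is the probability that $m(u)\le n/2$ and $\tau_u$ is not of Type~III. Finally, let
\begin{align*}
J(v)&=\sum_w\Ex\big[2^{-m(w)^3}{\bf 1}\big(v\in\Soft(w)\text{ and $\tau_w$ is not of Type II}\big)\big],\\
E_v(y)&=\Pr(\tau_v\text{ is bad})+J(v).
\end{align*}

It suffices to find $y$ with $E_v(y)\le1/2$ for all $v\notin Z$. Indeed, we then condition each $\tau_v$ on not being bad, which at most doubles the probability of any event for $v$. Excluding Type~I completes (P2). After conditioning, the probability that $m(u)\le n/2$ is at most $2q_n(u)$. So excluding Types~II and~IV gives (P3). The sum in (P4) is at most $2J(v)\le1$.

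\smallskip\noindent
{\em The weighted average.} We claim that every weighting satisfies
\begin{equation}\label{eq:average}
\sum_{v\notin Z}y_vE_v(y)\le\omega/4 .
\end{equation}
By Lemma~\ref{lem:weights}(a), Type~I contributes $O(\omega/F_{m_0})$.

If an outcome of scale $m$ is of Type~II, then $v\in S_m$, and $d_{m,1}(v)\ge2^{4m/3-1}$ by~\eqref{eq:soft}. By Lemma~\ref{lem:weights}(b) with $\Delta=\lfloor2^{4m/3-1}\rfloor$, these outcomes contribute $O(m2^{-m/6})\,\omega$.

For Types~III and~IV, fix $n$ with $2m_0\le n\le M$; smaller $n$ play no part, as then $q_n=0$. Let $l=\lfloor n/2\rfloor$ and
\[
\Gamma_n=\sum_{u\in S_l}y_u\min\{1,I_n(u)/2^n\}.
\]
By~\eqref{eq:soft}, each $w$ contributing to $I_n(u)$ has $y_u/(2T_{n-1})<y_w\le2y_u$. Hence $I_n(u)\le2d_{l,s}(u)$, where $s=\lceil\log(2T_{n-1})\rceil=O(n^2)$. Lemma~\ref{lem:weights}(b) with $\Delta=2^n$ gives
\[
\Gamma_n=O(n^32^{-n/4})\,\omega .
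\]
If $\tau_u$ is of Type~III on account of $n$, then $u\in S_l$ and $I_n(u)>2^n$. So these outcomes contribute at most $\Gamma_n$. By Markov's inequality, the outcomes of Type~IV and scale $n$ contribute at most
\[
2^{10-n}\sum_wy_w\sum_u\Pr\big(m(w)=n,\ u\in\Soft(w)\big)\,q_n(u)=2^{10-n}\sum_uq_n(u)\,y_uI_n(u).
\]
If $q_n(u)>0$, then $u\in S_l$ and $I_n(u)\le2^{n+1}$. So the last expression is at most $2^{11}\Gamma_n$.

Lastly,~\eqref{eq:soft} gives
\[
\sum_vy_vJ(v)\le\omega\max_{m\ge m_0}\big(2^{-m^3}\cdot2^{4m/3}\cdot2T_{m-1}\big).
\]
Add up all these contributions over $m\ge m_0$ and $n\ge2m_0$. The resulting coefficient of $\omega$ is bounded independently of $t$ and $G$, by a quantity that tends to $0$ as $m_0\to\infty$. This proves~\eqref{eq:average}.

\smallskip\noindent
{\em The fixed point.} For fixed $y$, the inequalities defining the plan for $v$ are tight for only finitely many values of $\tau_v$. For every other value, the plan is constant in a neighbourhood of $y$. By dominated convergence, $I_n$ and $J$ are continuous in $y$. The same argument now applies to the inequalities in Type~III, so $q_n$ is continuous, and then to those in Type~IV. Hence each $E_v$ is continuous.

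Let $\eta=1/(4|V\setminus Z|)$. Define a map from $[\eta,1]^{V\setminus Z}$ to itself by replacing each $y_v$ with the point of $[\eta,1]$ nearest to $y_v+E_v(y)-1/2$. By Brouwer's theorem it has a fixed point $y$. At this point, $E_v(y)\ge1/2$ whenever $y_v>\eta$, and $E_v(y)\le1/2$ whenever $y_v<1$.

If some $y_v$ equals $1$, then $\omega\ge1$, and
\[
\sum_{v\notin Z}y_vE_v(y)\ge\tfrac12\big(\omega-\eta|V\setminus Z|\big)=\tfrac12\big(\omega-\tfrac14\big)>\omega/4 ,
\]
contrary to~\eqref{eq:average}. So $y_v<1$, and hence $E_v(y)\le1/2$, for every $v\notin Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCHJ} R.~Aharoni, E.~Berger, M.~Chudnovsky, F.~Havet and Z.~Jiang. Cooperative colorings of trees and of bipartite graphs. {\em Electron. J. Combin.} 27 (2020), P1.41.

\bibitem{Def} An asymptotically tight bound on the defect in the list version of Hadwiger's conjecture. Preprint, arXiv:2612.39746, 2026.

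\bibitem{BJW} J.~Bar\'at, G.~Joret and D.~R. Wood. Disproof of the list Hadwiger conjecture. {\em Electron. J. Combin.} 18 (2011), P232.

\bibitem{BM} P.~Bradshaw and T.~Masa\v{r}\'ik. Single-conflict colorings of degenerate graphs. arXiv:2112.06333.

\bibitem{CE} C.~J. Casselgren and K.~Eriksson. Single conflict coloring, adaptable choosability and separation choosability. arXiv:2509.13913.

\bibitem{DEKO} Z.~Dvo\v{r}\'ak, L.~Esperet, R.~J. Kang and K.~Ozeki. Single-conflict colouring. {\em J. Graph Theory} 97 (2021), 148--160.

\bibitem{DP} Z.~Dvo\v{r}\'ak and L.~Postle. Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8. {\em J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{EKKOS} K.~Edwards, D.~Y. Kang, J.~Kim, S.~Oum and P.~Seymour. A relative of Hadwiger's conjecture. {\em SIAM J. Discrete Math.} 29 (2015), 2385--2388.

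\bibitem{FHK} P.~Fraigniaud, M.~Heinrich and A.~Kosowski. Local conflict coloring. In {\em Proc. FOCS 2016}, 625--634.

\bibitem{GX} Y.~Gu and R.~Xu. A shorter proof of the linear list Hadwiger conjecture. arXiv:2610.01946.

\bibitem{Had} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. {\em Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

\bibitem{Jor} L.~K. J{\o}rgensen. Contractions to $K_8$. {\em J. Graph Theory} 18 (1994), 431--448.

\bibitem{Kos} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. {\em Combinatorica} 4 (1984), 307--316.

\bibitem{KZ} A.~V. Kostochka and X.~Zhu. Adapted list coloring of graphs and hypergraphs. {\em SIAM J. Discrete Math.} 22 (2008), 398--408.

\bibitem{KTV} J.~Kratochv\'il, Zs.~Tuza and M.~Voigt. Brooks-type theorems for choosability with separation. {\em J. Graph Theory} 27 (1998), 43--49.

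\bibitem{Mad} W.~Mader. Homomorphies\"atze f\"ur Graphen. {\em Math. Ann.} 178 (1968), 154--168.

\bibitem{MR} M.~Molloy and B.~Reed. {\em Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{OA1} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{OA2} OpenAI. A linear list-coloring bound in terms of the Hadwiger number. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{OOW} P.~Ossona de Mendez, S.~Oum and D.~R. Wood. Defective colouring of graphs excluding a subgraph or minor. {\em Combinatorica} 39 (2019), 377--410.

\bibitem{ST} Z.-X. Song and R.~Thomas. The extremal function for $K_9$ minors. {\em J. Combin. Theory Ser. B} 96 (2006), 240--252.

\bibitem{Ste} R.~Steiner. Improved lower bound for the list chromatic number of graphs with no $K_t$ minor. {\em Combin. Probab. Comput.} 31 (2022), 1070--1075.

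\bibitem{Tho} A.~Thomason. An extremal function for contractions of graphs. {\em Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\end{thebibliography}

\end{document}
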